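# The essential dimension of Spin(11), Spin(12), Spin(13) and Spin(14) in characteristic 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Totaro proved that the essential dimension of the split group $\mathrm{Spin}(n)$ is independent of the characteristic for $n\le 10$ and $n\ge 15$, and asked for the four remaining values in characteristic 2. We prove that over every field of characteristic 2 they are $6,7,7,6$. In all other characteristics they are $5,6,6,7$. We also determine the essential dimension of $SO(2r)$ for odd $r$ over infinite fields of characteristic 2.

## 1. Introduction

Let $G$ be an affine group scheme of finite type over a field $k$. Its *essential dimension* $\operatorname{ed}(G)$ is the least $d$ such that every fppf $G$-torsor over a field $E\supset k$ descends to a subfield of transcendence degree at most $d$ over $k$. Allowing first a finite extension of $E$ of odd degree gives the *essential 2-dimension* $\operatorname{ed}_2(G)\le\operatorname{ed}(G)$. All spin and special orthogonal groups below are split.

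### Previous results

Suppose first that $\operatorname{char}k\ne2$. Rost computed $\operatorname{ed}(\mathrm{Spin}(n))$ for $n\le14$; see [R] and Garibaldi [G, Table 23B]. For $n\geq 15$ it was computed by Brosnan–Reichstein–Vistoli [BRV], Merkurjev [Me], Chernousov–Merkurjev [CM] and Garibaldi–Guralnick [GG].

Totaro [T] showed that the same values hold in characteristic 2 for $n\le10$ and $n\ge15$, and he left $11\le n\le14$ open. To my knowledge none of these four cases has been determined since. The values tabulated for these $n$ in the recent preprint [P2] are Rost's.

Over an infinite field of characteristic 2, Babic and Chernousov [BC] proved that $\operatorname{ed}(SO(2r))$ is $r+1$ for even $r$, and is either $r$ or $r+1$ for odd $r\geq 3$. The case $SO(6)=SL_4/\mu_2$ is settled in [P1, Proposition 11.3].

### New results

**Theorem A.** *Let $k$ be any field of characteristic 2. For $11\le n\le 14$ we have $\operatorname{ed}(\mathrm{Spin}(n))=\operatorname{ed}_2(\mathrm{Spin}(n))$, with the values in the first row below.*

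| $n$ | 11 | 12 | 13 | 14 |
|---|---|---|---|---|
| characteristic 2 (new) | **6** | **7** | **7** | **6** |
| characteristic $\neq2$ (Rost) | 5 | 6 | 6 | 7 |

Together with the results above, this determines $\operatorname{ed}(\mathrm{Spin}(n))$ for every $n$ over every field. It depends on the characteristic exactly when $11\le n\le14$.

Write $[a,b]$ for the form $aX^2+XY+bY^2$, $\mathbb H$ for the hyperbolic plane, and $\wp(y)=y^2+y$. The lower bounds come from the following theorem.

**Theorem B.** *Let $k$ be algebraically closed of characteristic 2, and let $E_0=k(x,t_1,\dots,t_r)$ be a rational function field with $r\ge1$. Let $\lambda_1,\dots,\lambda_m\in\mathbb Z^r$ have pairwise distinct images in $(\mathbb Z/2)^r$ that span $(\mathbb Z/2)^r$. Let $c_1,\dots,c_m\in k(x)\setminus\wp(k(x))$, and put*
$$q=t^{\lambda_1}[1,c_1]\perp\dots\perp t^{\lambda_m}[1,c_m].$$
*Let $E/E_0$ be a finite extension of odd degree. If $q_E$ is Witt equivalent to a nondegenerate form defined over a subfield $F$ with $k\subset F\subset E$, then $\operatorname{trdeg}_kF=r+1$.*

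This extends the incompressibility theorem of [BC] for such forms with $c_1=\dots=c_m=x$ and $E=E_0$. Our proof does not use that theorem. There are two further consequences of our arguments.

**Corollary C.** *Over an infinite field of characteristic 2, $\operatorname{ed}(SO(2r))=\operatorname{ed}_2(SO(2r))=r+1$ for all $r\ge2$.*

**Corollary D** (the analogue in characteristic 2 of a theorem of Rost). *Let $\varphi$ be a 14-dimensional nondegenerate quadratic form with trivial Arf and Clifford invariants over a field $F$ of characteristic 2. Then $\varphi\perp\mathbb H\cong d\cdot(\operatorname{Tr}_{L/F}\circ\,\pi)$ for some $d\in F^\times$, some quadratic étale $F$-algebra $L$, and some 3-fold quadratic Pfister form $\pi$ over $L$.*

### Methods and conventions

For the lower bounds we follow the strategy of Chernousov–Serre [CS] and Babic–Chernousov [BC]. We restrict an orthogonal representation to the subgroup generated by the 2-torsion of a maximal torus and a lift of the Weyl group element $-1$. The spin representations of $\mathrm{Spin}(11)$ and $\mathrm{Spin}(13)$ are orthogonal only in characteristic 2, and this accounts for the larger values.

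For the upper bounds we use the open orbit method of Rost and Garibaldi [R, G]. The generic stabilizers for $n=11,14$ are listed in [GG, Table 1]. We need them over $\mathbb F_2$, with their embeddings and for lines rather than vectors, so we compute them directly. The smaller value for $n=14$ comes from a parameter saving special to Artin–Schreier theory (Lemma 5.2).

From now on all fields have characteristic 2. A quadratic form is *nondegenerate* if its polar form is. We write $W_q(F)$ for the Witt group of such forms. By Springer's theorem [EKM, Corollary 18.5], the map $W_q(F)\to W_q(F')$ is injective when $[F':F]$ is odd.

## 2. Proof of Theorem B

In this section $k$ is algebraically closed and $K=k(x)$. Valuations $v$ are real-valued. For a valued field $M$, write $\Gamma_M$ for its value group and $\widehat M$ for its completion. We use two facts from valuation theory.

**(V1)** (Ostrowski.) The degree of a finite extension of complete valued fields is $ef\delta$. Here $e$ is the ramification index, $f$ is the residue degree, and the *defect* $\delta$ is a power of 2. All three are multiplicative in towers. The extension is *defectless* if $\delta=1$, which holds whenever the degree is odd.

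**(V2)** Suppose $v$ is trivial on $K$ and $v(s_1),\dots,v(s_r)$ are linearly independent over $\mathbb Q$. For every finite valued extension $M$ of $K(s)=K(s_1,\dots,s_r)$, the extension $\widehat M/\widehat{K(s)}$ is defectless.

Fact (V2) follows from the generalized stability theorem [K, Theorem 1.1]. That theorem gives $\sum e_if_i=[M:K(s)]$, summed over the extensions of $v$ to $M$. Each $e_if_i$ is at most the corresponding degree of completions, and these degrees sum to at most $[M:K(s)]$. So equality holds term by term.

### 2.1. Three lemmas

Call a complete valued field $M\supset K$ *admissible* if $v$ is trivial on $K$ and the residue field has finite odd degree over $K$.

**Lemma 2.1.** *Let $M$ be admissible and let $c,c_i\in K\setminus\wp(K)$.*

1. *For $u\in M^\times$, the isometry class of $u[1,c]$ depends only on $v(u)$ modulo $2\Gamma_M$.*
2. *If the $v(u_i)$ are pairwise distinct modulo $2\Gamma_M$, then $\perp_i u_i[1,c_i]$ is anisotropic.*

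*Proof.* The form $[1,c]$ is anisotropic over the residue field, since that field has odd degree over $K$. Hence
$$v(X^2+XY+cY^2)=2\min(v(X),v(Y)),$$
which gives (2).

The residue field is $C_1$ by Tsen's theorem, so $[1,c]$ represents all its nonzero elements. By Hensel's lemma, $[1,c]$ represents every unit of the valuation ring of $M$, and hence every element with value in $2\Gamma_M$. Since $[1,c]$ is a norm form, its nonzero values are similarity factors. This gives (1). ∎

**Lemma 2.2.** *Let $E'/M'$ be a quadratic extension of admissible fields, possibly inseparable, with ramification index 2. Let $u_i\in E'^\times$ be finitely many elements whose values are pairwise distinct in $\Gamma_{E'}/2\Gamma_{E'}$ and span it. Let $c_i\in K\setminus\wp(K)$. Then the class of $\psi=\perp_i u_i[1,c_i]$ is not in the image of $W_q(M')\to W_q(E')$.*

*Proof.* Choose $\theta\in E'$ with $v(\theta)\notin\Gamma_{M'}$. Write $\theta^2=p\theta+\nu$ with $p,\nu\in M'$. Then $\nu$ is the norm of $\theta$, so $v(\nu)=2v(\theta)$.

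Let $s:E'\to M'$ be the $M'$-linear map with $s(1)=0$ and $s(\theta)=1$. Then $s(\theta^{-1})=\nu^{-1}$. Composition with $s$ defines the Scharlau transfer $s_*:W_q(E')\to W_q(M')$. For a nondegenerate space $(U,\varphi)$ over $M'$ we have
$$s_*(\varphi_{E'})=0,\qquad s_*(\theta\varphi_{E'})=\varphi\perp\nu^{-1}\varphi. \tag{1}$$
For the first formula, $U$ is a totally isotropic subspace of half the dimension. For the second, use the orthogonal decomposition $U\oplus\theta^{-1}U$. It therefore suffices to show that $s_*(\psi)\neq0$.

Let $I$ be the set of $i$ with $v(u_i)\notin\Gamma_{M'}$. It is nonempty by the spanning hypothesis. By Lemma 2.1(1) we may assume that $u_i\in M'$ for $i\notin I$, and that $u_i=b_i\theta$ with $b_i\in M'$ for $i\in I$. By (1),
$$s_*(\psi)=\perp_{i\in I}\big(b_i[1,c_i]\perp b_i\nu^{-1}[1,c_i]\big).$$

For different $i$, the coefficients here have different values even modulo $2\Gamma_{E'}$. For the same $i$, the two values differ by $2v(\theta)\notin2\Gamma_{M'}$. By Lemma 2.1(2), this form is anisotropic. It has positive dimension, so $s_*(\psi)\ne0$. ∎

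The third lemma gives a direct construction of residue maps of the kind used for Laurent series in [BC]. Let $\kappa$ be a field and $\Gamma\subset\mathbb R$ a subgroup. Let $\kappa\{\Gamma\}$ be the complete valued field of series $a=\sum_{\gamma\in\Gamma}a_\gamma s^\gamma$, with $a_\gamma\in\kappa$, that have only finitely many nonzero terms below any real bound.

For a coset $\mu\in\Gamma/2\Gamma$, define the finite sum
$$\beta_\mu(a,b)=\sum_{\gamma\in\mu}a_\gamma b_{-\gamma}\in\kappa .$$

**Lemma 2.3.** *There is a homomorphism $\rho_\mu:W_q(\kappa\{\Gamma\})\to\kappa/\wp(\kappa)$ with $\rho_\mu([a,b])=\beta_\mu(a,b)$. For $c\in\kappa$ and $u\neq0$, the element $\rho_\mu(u[1,c])$ is $c$ if $v(u)\in\mu$, and is $0$ otherwise.*

*Proof.* Let $P(a)$ be the part of $a$ with exponents in $\mu$, and let $\operatorname{ct}$ denote the constant term. Then $\beta=\beta_\mu$ is given by $\beta(a,b)=\operatorname{ct}(P(a)b)$. It is biadditive, and it is symmetric because $\mu=-\mu$. Squares have all their exponents in $2\Gamma$, so
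$$\beta(y^2a,b)=\beta(a,y^2b),\qquad \beta(b,y^2b)=\operatorname{ct}\big(y^2P(b)^2\big)=\beta(b,y)^2. \tag{2}$$

Given a form $\varphi$ with a symplectic basis $(e_i,f_i)$, put $a_i=\varphi(e_i)$ and $b_i=\varphi(f_i)$, and consider $\sum_i\beta(a_i,b_i)$. The symplectic group is generated by its root subgroups. So any two symplectic bases are connected by moves of the following three kinds.

- Exchange $e_i$ and $f_i$. The sum does not change.
- Replace $e_i$ by $e_i+yf_i$. By (2), the sum changes by $\beta(y+y^2b_i,b_i)=\wp(\beta(b_i,y))$.
- For $i\neq j$, replace $e_i$ by $e_i+ye_j$ and $f_j$ by $f_j+yf_i$. By (2), the sum changes by $\beta(y^2a_j,b_i)+\beta(a_j,y^2b_i)=0$.

Thus the sum is well defined modulo $\wp(\kappa)$. It is additive in $\varphi$ and vanishes on $\mathbb H=[0,0]$, so it defines $\rho_\mu$.

Finally, $u[1,c]\cong[u,c/u]$, and $\beta(u,c/u)=c\cdot\operatorname{ct}(P(u)/u)$. The element $P(u)/u$ is integral. Its residue is 1 if $v(u)\in\mu$ and 0 otherwise. ∎

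### 2.2. The proof

Suppose that $\operatorname{trdeg}_kF\le r$ and that $q_E$ is Witt equivalent to $\varphi_E$, where $\varphi=\perp_j[a_j,b_j]$ with $a_j,b_j\in F$.

Give $E_0=K(t_1,\dots,t_r)$ a valuation that is trivial on $K$, with $v(t_1),\dots,v(t_r)$ linearly independent over $\mathbb Q$. The extension $E/E_0$ has odd degree, so it is separable and its local degrees have odd sum. Extend $v$ to $E$ so that $[\widehat E:\widehat{E_0}]$ is odd.

Then $\widehat E$ is admissible and $\Gamma_E\cong\mathbb Z^r$. The values $v(t^{\lambda_i})$ are pairwise distinct in $\Gamma_E/2\Gamma_E$ and span it. These properties persist in every finite extension of $\widehat E$ of odd degree.

If $K\subset M\subset E$ and $\Gamma_M$ has rank $r$, choose $s_1,\dots,s_r\in M$ with independent values. They are algebraically independent over $K$, so $E/K(s)$ is finite. By (V1) and (V2), $\widehat E/\widehat M$ is then finite and defectless.

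**Step 1. The group $\Gamma_{F(x)}$ has finite odd index in $\Gamma_E$.**

Suppose not. We first find a field $M$ with $F(x)\subset M\subset E$ such that $[\Gamma_E:\Gamma_M]$ is finite and even. If $\Gamma_{F(x)}$ has rank $r$, take $M=F(x)$. Otherwise choose $y_1,\dots,y_h\in E$ whose values form a basis of $(\Gamma_E/\Gamma_{F(x)})\otimes\mathbb Q$, and take $M=F(x,y_1^2,\dots,y_h^2)$. Its value group is $\Gamma_{F(x)}\oplus\bigoplus_i2\mathbb Zv(y_i)$, which has finite even index.

Thus $\widehat E/\widehat M$ has even degree. We claim that there are fields $\widehat M\subset M'\subset E'$ with $[E':M']=2$, where $E'$ is an extension of $\widehat E$ of odd degree.

- If $\widehat E/\widehat M$ is inseparable, take $E'=\widehat E$. It is a nontrivial tower of quadratic extensions over the separable closure of $\widehat M$ in $\widehat E$, so $M'$ exists.
- If it is separable, let $\Omega$ be a Galois closure and $S$ a Sylow 2-subgroup of $\operatorname{Gal}(\Omega/\widehat E)$. Then $S$ is not a Sylow subgroup of $\operatorname{Gal}(\Omega/\widehat M)$, so it has index 2 in some subgroup $S'$. Take $E'=\Omega^S$ and $M'=\Omega^{S'}$.

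Both $E'$ and $M'$ are admissible, so the residue degree of $E'/M'$ is odd and hence equal to 1. The extension $E'/\widehat M$ is defectless, so $E'/M'$ is too. Its ramification index is therefore 2. Since $F\subset M'$, this contradicts Lemma 2.2.

**Step 2. The residues of $\varphi$.**

From now on let $M=F(x)$. By Step 1, $M$ has transcendence degree $r+1$ over $k$, so $x$ is transcendental over $F$. Also $[\widehat E:\widehat M]$ is odd, because this extension is defectless with odd ramification index and odd residue degree.

Choose $u_i\in M^\times$ with $v(u_i)\equiv v(t^{\lambda_i})$ modulo $2\Gamma_E$. The classes $\mu_i=v(u_i)+2\Gamma_M$ are pairwise distinct and span $\Gamma_M/2\Gamma_M$. By Lemma 2.1(1) and Springer's theorem,
$$\varphi_{\widehat M}=\perp_i u_i[1,c_i]\quad\text{in }W_q(\widehat M).$$

The residue field of $M$ is finite and separable over $K$. By Hensel's lemma it lifts to a field $\kappa$ with $K\subset\kappa\subset\widehat M$.

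Let $s_1,\dots,s_r\in M$ be *any* elements whose values form a basis of $\Gamma_M$, and let $s^\gamma$ denote the monomial in them of value $\gamma$. The closure of $\kappa(s)$ in $\widehat M$ is $\kappa\{\Gamma_M\}$. It has degree $[\kappa:K]$ over $\widehat{K(s)}$, and by (V2) so does $\widehat M$. Hence $\widehat M=\kappa\{\Gamma_M\}$.

Since $[\kappa:K]$ is odd, $c_i\notin\wp(\kappa)$. So for every such choice of $s_1,\dots,s_r$, Lemma 2.3 gives
$$\sum_j\beta_{\mu_i}(a_j,b_j)\equiv c_i\not\equiv0\pmod{\wp(\kappa)}\qquad\text{for all }i. \tag{3}$$

We will contradict (3) by choosing $s_1,\dots,s_r$ suitably. We use the following observation, proved by subtracting leading terms one at a time.

$(*)$ *If an additive subgroup of $\kappa\{\Gamma_M\}$ contains the leading term of each of its nonzero elements, then it contains every term of each of its elements.*

**Step 3. The case where $\Gamma_F$ has rank $r$.**

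Since $\operatorname{trdeg}_kF\le r$, Abhyankar's inequality shows that the residue field of $F$ is $k$. The residue of $x$ is transcendental over $k$. So $v(\sum g_jx^j)=\min_j v(g_j)$ for $g_j\in F$, and hence $\Gamma_M=\Gamma_F$.

Choose $s_1,\dots,s_r$ in $F$. The leading term of any nonzero element of $F$ then lies in $ks^\gamma\subset F$ for some $\gamma$. By $(*)$, all coefficients of elements of $F$ lie in $k$. So the left side of (3) lies in $k=\wp(k)$, a contradiction.

**Step 4. The case where $\Gamma_F$ has rank less than $r$.**

Put $\Delta=\Gamma_M\cap\mathbb Q\Gamma_F$. Then $\Gamma_M/\Delta$ is nonzero and torsion-free. As in MacLane's theory of key polynomials [Ma], choose a nonzero $f\in F[x]$ of least degree with $v(f)\notin\Delta$. Its degree is positive.

Every nonzero polynomial has an expansion $g=\sum_{j\ge0}g_jf^j$ with $\deg g_j<\deg f$. Its nonzero terms have values in distinct cosets of $\Delta$, so exactly one term has the least value. Consequently:

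- $\Gamma_M=\Delta\oplus\mathbb Zv(f)$;
- $\Delta$ is generated by the values of the nonzero polynomials of degree less than $\deg f$;
- every nonzero polynomial has value in $\Gamma^+:=\Delta+\mathbb Z_{\ge0}v(f)$.

Consider the ring
$$R=\{g/h:\ g,h\in F[x],\ v(h)\in\Delta\}$$
and its closure $\overline R$ in $\widehat M$. The ring $R$ contains both $F$ and $K$. An element of $R$ with value in $\Delta$ is a unit of $R$, and every element of $\Delta$ is the value of such a unit. All nonzero elements of $\overline R$ have values in $\Gamma^+$.

We claim that $\kappa\subset\overline R$. An element $g/h\in M$ of value 0, with $g,h\in F[x]$, has the same residue as the ratio of the terms of least value in the expansions of $g$ and $h$. These two terms involve the same power of $f$, so their ratio lies in $R$. Thus each $\alpha\in\kappa$ has the same residue as some $y\in R$.

Let $p$ be the minimal polynomial of $\alpha$ over $K$, which is separable. Newton's iteration $y\mapsto y-p(y)/p'(y)$ converges to $\alpha$. It stays in $R$, because $p'(y)\in R$ has value 0. This proves the claim.

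Choose units $s_1,\dots,s_{r-1}$ of $R$ whose values form a basis of $\Delta$, and put $s_r=f$. Then $\kappa s^\gamma\subset\overline R$ for all $\gamma\in\Gamma^+$. By $(*)$, all exponents of elements of $\overline R$ lie in $\Gamma^+$. In particular this holds for the $a_j$ and $b_j$.

The $\mu_i$ span $\Gamma_M/2\Gamma_M$, so some $\mu_i$ has odd $v(f)$-coordinate. For $\gamma\in\mu_i$, the elements $\gamma$ and $-\gamma$ cannot both lie in $\Gamma^+$. Hence $\beta_{\mu_i}(a_j,b_j)=0$ for all $j$, contradicting (3). This proves Theorem B. ∎

## 3. Lower bounds

Essential 2-dimension does not increase under extension of the base field. So for the lower bounds we may assume that $k$ is algebraically closed.

### 3.1. The quadratic form on the spin module

Let $l\in\{5,6\}$, and let $G=\mathrm{Spin}(2l+1)$ over $\mathbb F_2$, with split maximal torus $T$. The character group of $T$ is
$$X=\mathbb Z\varepsilon_1+\dots+\mathbb Z\varepsilon_l+\mathbb Z\omega,\qquad \omega=\tfrac12(\varepsilon_1+\dots+\varepsilon_l).$$

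The spin module $S$ has the weights $\frac12(\pm\varepsilon_1\pm\dots\pm\varepsilon_l)$, each with multiplicity one. Let $e_\lambda$ be the unique nonzero $\mathbb F_2$-vector of weight $\lambda$. The module is minuscule. So the root subgroup of a root $\alpha$ acts by $a\mapsto1+aN_\alpha$, where $N_\alpha e_\lambda=e_{\lambda+\alpha}$ if $\langle\lambda,\alpha^\vee\rangle=-1$, and $N_\alpha e_\lambda=0$ otherwise.

For $y=\sum y_\lambda e_\lambda$, put
$$Q(y)=\sum_{\{\lambda,-\lambda\}}y_\lambda y_{-\lambda}.$$

The form $Q$ is $G$-invariant. This is known (see [GN]), and it can be checked as follows. It is clearly $T$-invariant. We have $Q(N_\alpha y)=0$, because all weights in the image of $N_\alpha$ pair to $1$ with $\alpha^\vee$. The polar form evaluated at $(y,N_\alpha y)$ is
$$\sum_{\langle\lambda,\alpha^\vee\rangle=-1}y_\lambda\, y_{-\lambda-\alpha}.$$
The involution $\lambda\mapsto-\lambda-\alpha$ of the index set has no fixed point, since $2\lambda$ is never a root. So the terms cancel in pairs, and every root subgroup preserves $Q$.

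Since $T(\mathbb F_2)=1$, the element $-1$ of the Weyl group has a unique lift $w_0\in N_G(T)(\mathbb F_2)$, and $w_0^2=1$. It inverts $T$, so it centralizes the 2-torsion subgroup scheme $T[2]$. It satisfies $w_0e_\lambda=e_{-\lambda}$. A basis of $X$ now identifies
$$A:=T[2]\times\langle w_0\rangle\subset G$$
with $\mu_2^l\times\mathbb Z/2$.

### 3.2. The cases $n=11,12,13$

Consider the $A$-torsor over $k(x,t_1,\dots,t_l)$ given by the square classes of $t_1,\dots,t_l$ and the Artin–Schreier class of $x$.

On the hyperbolic plane spanned by $e_\lambda$ and $e_{-\lambda}$, the group $T[2]$ acts by the scalar character $\lambda$, and $w_0$ exchanges the two basis vectors. Twisting by the $\mathbb Z/2$-torsor turns this plane into the norm form $[1,x]$. Twisting by the $T[2]$-torsor multiplies the form by $t^\lambda$. So the twist of $Q$ is
$$\perp_{\{\lambda,-\lambda\}}\ t^\lambda[1,x].$$

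The spin weights generate $X$. For two spin weights $\lambda$ and $\lambda'$, the coordinates of $(\lambda-\lambda')/2$ lie in $\{0,\pm\frac12\}$. This vector is in $X$ only if its coordinates are all zero or all nonzero, that is, only if $\lambda'=\pm\lambda$. So the form satisfies the hypotheses of Theorem B with $r=l$.

If the induced $G$-torsor descends to a subfield after an extension of odd degree, then so does this form. Therefore
$$\operatorname{ed}_2(\mathrm{Spin}(11))\ge6,\qquad \operatorname{ed}_2(\mathrm{Spin}(13))\ge7.$$

For $l=6$, the subgroup $\mathrm{Spin}(12)\subset\mathrm{Spin}(13)$ with roots $\pm\varepsilon_i\pm\varepsilon_j$ contains $T$, and its Weyl group contains $-1$. Hence it contains $A$. The same torsor and the same representation give
$$\operatorname{ed}_2(\mathrm{Spin}(12))\ge7.$$

### 3.3. The case $n=14$

Use $A\subset\mathrm{Spin}(12)\subset\mathrm{Spin}(14)$ and the basis $\varepsilon_1,\dots,\varepsilon_5,\omega$ of $X$. Take the $A$-torsor over $k(x,t_1,\dots,t_5)$ given by $(t_1,\dots,t_5,1)$ and $x$.

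Since $\varepsilon_6\equiv\varepsilon_1+\dots+\varepsilon_5$ modulo $2X$, the twist of the vector representation is
$$t_1[1,x]\perp\dots\perp t_5[1,x]\perp t_1t_2t_3t_4t_5[1,x]\perp\mathbb H .$$
Theorem B with $r=5$ gives $\operatorname{ed}_2(\mathrm{Spin}(14))\ge6$.

### 3.4. Proof of Corollary C

The upper bound $r+1$ is in [BC]. For the lower bound take $k$ algebraically closed, and choose $\alpha_1,\dots,\alpha_r\in k^\times$ with sum 0. The form $\perp_i t_i[1,\alpha_ix]$ has trivial Arf invariant, so it comes from an $SO(2r)$-torsor. Each $\alpha_ix$ has a simple pole at infinity, so it is not in $\wp(k(x))$. Theorem B gives $\operatorname{ed}_2(SO(2r))\ge r+1$. ∎

## 4. Upper bounds for $n=11$ and $n=12$

Now $k$ is any field of characteristic 2. We construct all groups over $\mathbb F_2$ and extend scalars to $k$. Stabilizers, normalizers and centralizers are scheme-theoretic. A finite field containing $k$ has transcendence degree 0 over $k$, so only torsors over infinite fields matter.

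**Lemma 4.1.** *Let $W$ be a representation of a smooth affine group $G$, and let $0\ne w\in W$.*

1. *Suppose that a smooth connected subgroup $G_0$ fixes $w$, and that $\dim(\operatorname{Lie}(G)w)\ge\dim G-\dim G_0$. Then $G_w$ is smooth with identity component $G_0$, and the stabilizer $G_{[w]}$ of the line $[w]$ normalizes $G_0$.*
2. *Suppose that the orbit of $[w]$ is open in $\mathbb P(W)$, and that $G_{[w]}\subset H\subset G$. Then $H^1(F,H)\to H^1(F,G)$ is surjective for every infinite field $F$.*

*Proof.* (1) The hypothesis gives $\dim\operatorname{Lie}(G_w)\le\dim G_0\le\dim G_w$, which proves the first assertion. The group $G_{[w]}$ normalizes $G_w$, and hence its identity component.

(2) This is the argument of [G, Theorem 9.3]. The twist of $\mathbb P(W)$ by a $G$-torsor $P$ is a projective space over $F$. Its nonempty open subset $P/G_{[w]}$ therefore has an $F$-point. So $P$ reduces to $G_{[w]}$, and hence to $H$. ∎

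Let $G=\mathrm{Spin}(11)$, with the notation of §3.1, and put $w=e_\omega+e_{-\omega}$. This vector is fixed by $w_0$ and by the subgroup $SL_5$ with roots $\varepsilon_i-\varepsilon_j$.

Applying to $w$ the operators $N_\alpha$ for the 30 roots $\pm\varepsilon_i$ and $\pm(\varepsilon_i+\varepsilon_j)$ gives the 30 vectors $e_\lambda$ with $\lambda\ne\pm\omega$. Also $\operatorname{Lie}(T)w$ is the line through $w$. So
$$\dim(\operatorname{Lie}(G)w)\ge31=55-24 .$$
By Lemma 4.1(1), $G_w$ is smooth with identity component $SL_5$.

We claim that $G_w=SL_5\rtimes\langle w_0\rangle$. By smoothness it suffices to consider a geometric point $g\in G_w$. The torus $T'=\ker\omega$ is a maximal torus of $SL_5$. After multiplying $g$ by an element of $SL_5$, we may assume that $g$ normalizes $T'$. No root is trivial on $T'$, so the centralizer of $T'$ is $T$, and $g$ normalizes $T$.

Since $g$ fixes $w$, its image in the Weyl group preserves $\{\pm\omega\}$, and so lies in $S_5\times\{\pm1\}$. After multiplying by an element of $SL_5\rtimes\langle w_0\rangle$, we may assume that $g\in T$. Then $\omega(g)=1$, so $g\in T'$. This proves the claim.

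Since $Q(w)=1$, the group $G_{[w]}$ acts on the line $[w]$ through $\mu_2$. The center $\mu_2$ of $G$ acts faithfully by scalars on $S$. Hence
$$G_{[w]}=(SL_5\rtimes\mathbb Z/2)\times\mu_2 .$$
The orbit of $[w]$ has dimension $31=\dim\mathbb P(S)$, so it is open and Lemma 4.1(2) applies.

The element $w_0$ acts on $SL_5$ by inverse transpose. Indeed, both automorphisms are defined over $\mathbb F_2$ and invert $T'$. So they differ by an $\mathbb F_2$-point of the split adjoint torus, and the only such point is the identity.

Thus $SL_5\rtimes\mathbb Z/2$ is the group of semilinear automorphisms of the standard hermitian space of rank 5 over $\mathbb F_2\times\mathbb F_2$ that preserve its standard volume element. Its torsors over $F$ correspond to triples $(L,h,\delta)$, where:

- $L=F[y]/(y^2+y+c)$ is a quadratic étale algebra;
- $h$ is a nondegenerate hermitian form of rank 5 over $L$;
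- $\delta$ is a generator of the top exterior power, of hermitian length 1.

The form $h$ has an orthogonal basis, because $\operatorname{Tr}_{L/F}$ is surjective. Rescale the last basis vector so that the wedge of the basis is $\delta$. Then $h=\langle a_1,\dots,a_5\rangle$ with $a_i\in F^\times$ and $a_1\cdots a_5=1$. So the triple descends to $k(c,a_1,\dots,a_4)$. A $\mu_2$-torsor needs one more parameter, and we obtain
$$\operatorname{ed}(\mathrm{Spin}(11))\le6 .$$

Next, $\mathrm{Spin}(12)$ has an open orbit on the lines in its vector representation, with stabilizer $\mathrm{Spin}(11)\times\mu_2$. This is shown for $\mathrm{Spin}(2r)$ with $r$ even in [T, proof of the theorem for $n\le 10$]. By Lemma 4.1(2),
$$\operatorname{ed}(\mathrm{Spin}(12))\le\operatorname{ed}(\mathrm{Spin}(11))+1\le7 .$$

## 5. Upper bounds for $n=14$ and $n=13$

### 5.1. An octonion model for $\mathrm{Spin}(14)$

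Let $\mathbb O$ be the split octonion algebra over $\mathbb F_2$, with norm $\operatorname{nr}$, trace $\operatorname{tr}$, and conjugation $\bar a=a+\operatorname{tr}(a)$. The polar form of the norm is $\operatorname{tr}(a\bar b)$. Left multiplication $\ell_a$ satisfies $\ell_a^2+\operatorname{tr}(a)\ell_a=\operatorname{nr}(a)$. The 7-dimensional space $\mathbb O_0=\ker(\operatorname{tr})$ contains 1.

The invariants of $G_2=\operatorname{Aut}(\mathbb O)$ in $\mathbb O$ are the multiples of 1. See [SV] for the standard facts on octonions used here. Put
$$G_0=G_2\times G_2,\qquad J=G_0\rtimes\mathbb Z/2=\operatorname{Aut}(\mathbb O\times\mathbb O),$$
where $\mathbb Z/2$ exchanges the factors. The group $J$ acts on the quadratic space
$$V=\{(a,b)\in\mathbb O\times\mathbb O:\operatorname{tr}a=\operatorname{tr}b\}/\langle(1,1)\rangle,\qquad q(a,b)=\operatorname{nr}(a)+\operatorname{nr}(b).$$
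This is $z^\perp/\langle z\rangle$ for the isotropic vector $z=(1,1)$ of a hyperbolic space of dimension 16. So $V$ is hyperbolic of dimension 14. Write $b_q$ for its polar form. Let $G=\mathrm{Spin}(V)$, with center $Z\cong\mu_4$.

Let $W$ and $W'$ be two copies of $\mathbb O\otimes\mathbb O$. For $u=(a,b)\in V$, define
$$B_u=\ell_a\otimes1+1\otimes\ell_b:\ W'\to W,\qquad A_u=B_u+\operatorname{tr}(a):\ W\to W'.$$
Both expressions vanish at $(1,1)$, so they are well defined. Both composites $A_uB_u$ and $B_uA_u$ equal $q(u)$.

Thus the Clifford algebra of $V$ acts on $W\oplus W'$. That algebra is simple of dimension $2^{14}=128^2$, so it equals $\operatorname{End}(W\oplus W')$. Its even part is $\operatorname{End}(W)\times\operatorname{End}(W')$. In particular $W$ is a half-spin module, and $Z$ acts on it faithfully by scalars.

The group $J$ acts naturally on $W$ and $W'$, with $\mathbb Z/2$ exchanging the tensor factors. Conjugation by $g\in J$ takes $A_u,B_u$ to $A_{gu},B_{gu}$. So $J$ embeds in the even Clifford group of $V$. In characteristic 2 the group $J$ has no nontrivial characters, so the spinor norm is trivial on it, and $J\subset G$. The group $J$ fixes $w=1\otimes1\in W$, and hence $J\cap Z=1$.

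**Proposition 5.1.** *The map $H^1(F,J\times Z)\to H^1(F,G)$ is surjective for every field $F$ of characteristic 2.*

*Proof.* For finite $F$ the target is trivial by Lang's theorem. So assume that $F$ is infinite.

*The tangent space.* If $u,u'\in V$ are orthogonal, then their Clifford product $uu'$ lies in $\operatorname{Lie}(G)$. For $u=(a,0)$ with $a\in\mathbb O_0$, and $u'=(a',b')$, we have
$$uu'\cdot w=B_uA_{u'}(1\otimes1)=aa'\otimes1+a\otimes\overline{b'} .$$
Taking $a'=0$ and $b'\in\mathbb O_0$ shows that $\operatorname{Lie}(G)w$ contains $\mathbb O_0\otimes\mathbb O_0$.

Now let $a\in\mathbb O_0$ not be a multiple of 1. Choose $a'$ of trace 1 orthogonal to $a$, and any $b'$ of trace 1. Then $\operatorname{tr}(aa')=\operatorname{tr}(a\overline{a'})+\operatorname{tr}(a)=0$, so $a\otimes\overline{b'}\in\operatorname{Lie}(G)w$. Such elements $a$ span $\mathbb O_0$.

Hence $\operatorname{Lie}(G)w$ contains $\mathbb O_0\otimes\mathbb O$. By symmetry it also contains $\mathbb O\otimes\mathbb O_0$. Its dimension is therefore at least $63=91-28$. By Lemma 4.1(1), $G_{[w]}\subset N_G(G_0)$.

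*The commutant of $G_0$ on $V$.* Put $e=(1,0)=(0,1)\in V$, so that $q(e)=1$. Put $\eta(u)=b_q(u,e)e$. We claim that $\operatorname{End}_{G_0}(V)$ is spanned by 1 and $\eta$. We may check this over an algebraic closure.

We first show that every $G_2$-endomorphism of $\mathbb O_0$ is a scalar. The zero weight space of $\mathbb O$ is a split quadratic subalgebra $D$, and $\mathbb O_0=\langle1\rangle\oplus D^\perp$. The six weights on $D^\perp$ have multiplicity one and are conjugate under the Weyl group. So an endomorphism $\phi$ acts on $D^\perp$ by a scalar $\alpha$. The subspace $D^\perp$ is not $G_2$-stable, since otherwise the connected group $G_2$ would preserve $D$ and fix its idempotents. So the submodule $\ker(\phi-\alpha)$ is all of $\mathbb O_0$.

The fixed spaces of $1\times G_2$ and $G_2\times1$ in $V$ are $V_1=(\mathbb O_0,0)$ and $V_2=(0,\mathbb O_0)$. They satisfy $V_1\cap V_2=\langle e\rangle$ and $V_1+V_2=e^\perp$. A $G_0$-endomorphism $\phi$ of $V$ acts by a scalar on each $V_i$. The two scalars agree on $e$, so they have a common value $\alpha$.

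Then $\phi-\alpha$ factors through the trivial module $V/e^\perp$. Its image therefore lies in $V^{G_0}=\langle e\rangle$. So $\phi-\alpha$ is a multiple of $\eta$, as claimed.

*The normalizer.* Over any commutative $\mathbb F_2$-algebra, an isometry of $V$ centralizing $G_0$ is a linear combination of 1 and $\eta$. Evaluating $q$ on the image of $e$ shows that it has the form $\alpha(1+\beta\eta)$ with $\alpha^2=1$. We have
$$q(u+\beta\eta(u))=q(u)+(\beta+\beta^2)\,b_q(u,e)^2,$$
so $\beta$ is idempotent.

The map $1+\eta$ is the reflection in $e$, which has Dickson invariant 1. So if the isometry lies in $SO(V)$, then $\beta=0$. Thus the centralizer of $G_0$ in $SO(V)$ is the scalar subgroup $\mu_2$, and its centralizer in $G$ is $Z$.

The group $J$ maps isomorphically onto $\operatorname{Aut}(G_0)$, so $N_G(G_0)=J\times Z$. It follows that $G_{[w]}\subset J\times Z$ has dimension 28. The orbit of $[w]$ has dimension 63, so it is open in $\mathbb P(W)$. Lemma 4.1(2) finishes the proof. ∎

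A $J$-torsor over $F$ corresponds to a pair $(L,C)$, where $L$ is a quadratic étale $F$-algebra and $C$ is an octonion algebra over $L$. A $Z$-torsor is given by an element $d\in F^\times$, up to fourth powers.

Write $\operatorname{Tr}$ and $\operatorname{N}$ for the trace and norm of $L/F$. Note that $\ker(\operatorname{Tr})=F$. The group $Z$ acts on $V$ through the squaring map $\mu_4\to\mu_2$. So the twist of $(V,q)$ by $(L,C,d)$ is $(V_C,\,d\,q_C)$, where
$$V_C=\{\xi\in C:\operatorname{tr}\xi\in F\}/F\cdot1,\qquad q_C(\xi)=\operatorname{Tr}(\operatorname{nr}\xi). \tag{4}$$
This description is compatible with field extensions.

*Proof of Corollary D.* A 14-dimensional form with trivial Arf and Clifford invariants comes from a $G$-torsor. By Proposition 5.1 it is isometric to some $d\,q_C$. By (4), $q_C\perp\mathbb H\cong\operatorname{Tr}\circ\operatorname{nr}$, and the norm form of $C$ is a 3-fold quadratic Pfister form. ∎

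### 5.2. The case $n=14$

For $c\in L$ and $a,b\in L^\times$, let $C(c,a,b)$ be the octonion algebra obtained from $L[j]/(j^2+j+c)$ by two Cayley–Dickson doublings with parameters $a$ and $b$. Its isomorphism class does not change if we add an element of $\wp(L)$ to $c$, or multiply $a$ by the square of a unit.

Conversely, let $C$ be any octonion algebra over $L$, and let $j\in C$ have trace 1. Then $C$ has such a presentation with this element as the generator $j$, and with $c=\operatorname{nr}(j)$ [SV, Chapter 1]. When $L=F\times F$, apply these facts to each factor.

The pair $(L,C(c,a,b))$ visibly depends on seven parameters. The next lemma removes two of them.

**Lemma 5.2.** $\operatorname{ed}(J)\le5$.

*Proof.* Let $F\supset k$ be infinite, and let $C=C(c,a,b)$ over $L$.

We may assume that $\tau:=\operatorname{Tr}(a)\ne0$. Indeed, if $\operatorname{Tr}(a)=0$, then $a\in F^\times$. In that case choose $y\in L^\times$ of trace 1 and replace $a$ by $ay^2$, whose trace is $a$. Now $L=F\oplus Fa$, and $a^2=\tau a+\nu$ with $\nu=\operatorname{N}(a)$.

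Put $s=\operatorname{Tr}(a^2c)/\tau\in F$, and let
$$z=a^2\big(c+\wp(s/a)\big)=a^2c+s^2+sa .$$
Then $\operatorname{Tr}(z)=\operatorname{Tr}(a^2c)+s\tau=0$, so $z\in F$. Writing $b=b_0+b_1a$ with $b_0,b_1\in F$, we get
$$C\cong C(z/a^2,\ a,\ b_0+b_1a).$$
Hence $(L,C)$ descends to $k(\tau,\nu,z,b_0,b_1)$. ∎

Proposition 5.1 and Lemma 5.2 give
$$\operatorname{ed}(\mathrm{Spin}(14))\le\operatorname{ed}(J)+\operatorname{ed}(\mu_4)\le6 .$$

### 5.3. The case $n=13$

The stabilizer $G'$ of $e$ in $G$ is $\mathrm{Spin}(13)$, and $G/G'$ is the affine quadric $q=1$. Every $G'$-torsor over an infinite field $F\supset k$ is the fiber of $P\to P/G'$ over an $F$-point $u$, where $P$ is the induced $G$-torsor.

By Proposition 5.1, $P$ comes from a triple $(L,C,d)$. Then $P/G'$ is the quadric $d\,q_C=1$ in $V_C$. It suffices to descend the quadruple $(L,C,d,u)$.

Moving $u$ by an $F$-automorphism of $P$ does not change the isomorphism class of the fiber. The group $\operatorname{Aut}(P)$ is a form of $G$, and it acts geometrically transitively on $P/G'$. Its $F$-points are Zariski dense, because it is connected reductive and $F$ is infinite [B, Corollary 18.3]. So we may assume that $u$ is represented in (4) by an element $\xi$ with $\tau:=\operatorname{tr}\xi\in F^\times$.

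Put $j=\xi/\tau$ and $c=\operatorname{nr}(j)$, and write $C=C(c,a,b)$ with generator $j$. The equation $d\,q_C(u)=1$ becomes
$$d\,\tau^2\operatorname{Tr}(c)=1. \tag{5}$$
In particular $\operatorname{Tr}(c)\ne0$, so $L=F\oplus Fc$. Write $a=a_0+a_1c$ and $b=b_0+b_1c$ with $a_i,b_i\in F$, and put
$$F_0=k\big(\tau,\ \operatorname{Tr}(c),\ \operatorname{N}(c),\ a_0,\ a_1,\ b_0,\ b_1\big).$$

The algebras $L$ and $C$ and the element $\xi=\tau j$ are defined over $F_0$, and $d\in F_0$ by (5). So the quadruple descends to $F_0$, and
$$\operatorname{ed}(\mathrm{Spin}(13))\le7 .$$

The upper bounds for $\operatorname{ed}$ in §§4–5 equal the lower bounds for $\operatorname{ed}_2$ in §3. This proves Theorem A. ∎
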